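# The Erdős–Lovász Tihany conjecture for claw-free graphs when $s,t\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Fradkin and Plumettaz proved that every claw-free graph $G$ with $\chi(G)>\omega(G)$ has a clique $K$ with $|K|\le5$ and $\chi(G-K)>\chi(G)-|K|$. We improve $5$ to $3$, and show that such a clique exists of every size from $3$ to $\omega(G)$. Consequently, the Erdős–Lovász Tihany conjecture holds for claw-free graphs for all $s,t\ge3$.

## 1. Introduction

Graphs are finite and simple, and cliques are nonempty. A graph is *claw-free* if no vertex has three pairwise nonadjacent neighbours. It is *quasi-line* if the neighbourhood of every vertex can be covered by two cliques.

A graph $G$ is *$(s,t)$-splittable* if $V(G)$ has a partition $(S,T)$ with $\chi(G[S])\ge s$ and $\chi(G[T])\ge t$. The Erdős–Lovász Tihany conjecture [5] asserts that, for all $s,t\ge2$, every graph with $\omega(G)<\chi(G)=s+t-1$ is $(s,t)$-splittable. Following [3], a clique $K$ is *Tihany* if $\chi(G-K)>\chi(G)-|K|$.

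### Previous results

For general graphs, the conjecture is known for the pairs $(2,2)$, $(2,3)$, $(2,4)$, $(3,3)$, $(3,4)$ and $(3,5)$, by work of Brown and Jung, Mozhan, and Stiebitz. See Song [11], who recently proved it for even-hole-free graphs and lists the claw-free case as open. The best previous results for claw-free graphs are as follows.

- Balogh, Kostochka, Prince and Stiebitz [1] proved the conjecture for quasi-line graphs and for graphs with $\alpha=2$. This extended the theorem of Kostochka and Stiebitz [8] on line graphs.
- Chudnovsky, Fradkin and Plumettaz [3] proved that every claw-free graph with $\chi>\omega$ has a Tihany clique of size at most $5$.
- Longbrake and Tariq [9] proved the conjecture for claw-free graphs containing $K_s$ when $s\le t\le4s-3$, and for claw-free graphs when $(s,t)=(3,10)$.
- Rolek and Song [10] proved it for claw-free graphs when $s=2$ and $t\le7$.

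### New results

**Theorem 1.** *Let $G$ be a claw-free graph with $\chi(G)>\omega(G)$.*

*(a) $G$ has a Tihany clique of size at most $3$.*

*(b) For every $s$ with $3\le s\le\omega(G)$, $G$ has a Tihany clique of size exactly $s$.*

**Theorem 2.** *For all $s,t\ge3$, every claw-free graph $G$ with $\omega(G)<\chi(G)=s+t-1$ is $(s,t)$-splittable.*

Longbrake and Tariq call a graph *$K_\ell$-critical* if it is vertex-critical, contains $K_\ell$, and has no Tihany clique of size $\ell$. They conjecture that all such graphs are complete [9, Conjecture 1.9]. For claw-free graphs, they prove this when $\chi\le5\ell-4$ and when $(\ell,\chi)=(3,12)$. Theorem 1(b) proves it for claw-free graphs for every $\ell\ge3$, with no restriction on $\chi$.

We do not settle the case $\min(s,t)=2$, which is the double-critical graph conjecture for claw-free graphs. It is equivalent to replacing $3$ by $2$ in Theorem 1(a).

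### Results used

Besides König's and Berge's theorems on matchings, we use three published results.

- **(R1)** [1] If $G$ is quasi-line or $\alpha(G)=2$, and $\omega(G)<\chi(G)=s+t-1$ with $s,t\ge2$, then $G$ is $(s,t)$-splittable.
- **(R2)** (Gallai [7]) A $k$-chromatic vertex-critical graph with connected complement has at least $2k-1$ vertices.
- **(R3)** (Chudnovsky and Seymour [4]) A connected claw-free graph with $\alpha\ge3$ satisfies $\chi\le2\omega$.

We need (R3) only to deduce Theorem 2. Our proof of Theorem 1 invokes neither the main theorem of [3] nor the structure theorem for claw-free graphs.

Section 2 reduces everything to Theorem 1(a). Section 3 shows that, after twins are identified, the complement of a counterexample is prismatic. Section 4 rules this out.

## 2. Critical cliques and the reduction to Theorem 1(a)

For a clique $K$, let $N(K)$ be the set of vertices outside $K$ adjacent to **every** vertex of $K$, and put $N[K]=K\cup N(K)$. For a single vertex, these are the usual neighbourhoods.

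Let $k=\chi(G)$. Call $K$ *critical* if it is not Tihany, that is, if $\chi(G-K)=k-|K|$. Equivalently, $G$ has a $k$-colouring in which each vertex of $K$ forms a colour class by itself. We call this a *$K$-colouring*. Every subclique of a critical clique is critical.

In the next three lemmas, assume $k>\omega(G)$. The first is due to Stiebitz [12]; see also [3, 3.1 and 3.2].

**Lemma 2.1.** *If $K$ is critical, then every class of every $K$-colouring meets $N[K]$. Hence $|N[K]|\ge k$, and $N(K)$ contains two nonadjacent vertices.*

*Proof.* If a class misses $N[K]$, give each of its vertices the colour of one of its non-neighbours in $K$. This is a $(k-1)$-colouring, a contradiction. Thus $|N[K]|\ge k>\omega(G)$, so $N[K]$ is not a clique. ∎

The second lemma compares two critical cliques, in the spirit of [3, 3.9].

**Lemma 2.2.** *If $K,K'$ are critical cliques and $K'\not\subseteq N[K]$, then some stable set meets $N[K']$ and contains two vertices of $N[K]$.*

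*Proof.* One of the $k$ classes of a $K'$-colouring is a singleton missing $N[K]$. Since $|N[K]|\ge k$, another class contains two vertices of $N[K]$. That class meets $N[K']$ by Lemma 2.1. ∎

The third lemma exchanges the vertices of a clique one at a time, a technique also used in [9, 12].

**Lemma 2.3.** *Let $G$ be connected and claw-free, and let $2\le s\le\omega(G)$. If every clique of size $s$ is critical, then so is every clique of size at most $s$.*

*Proof.* Call a clique *extendable* if it is contained in a clique of size $s$. We claim that if $X$ is extendable, $|X|<s$ and $w\in N(X)$, then $X\cup\{w\}$ is extendable.

Choose a clique $K\supseteq X$ of size $s$ with $|K\cap N[w]|$ maximum. Suppose there is a vertex $v\in K\setminus N[w]$. Then $v\notin X$ and $w\notin N[K]$. By Lemma 2.1 there are nonadjacent $c,c'\in N(K)$. Any vertex of $X$ is adjacent to $w,c,c'$, so by claw-freeness we may assume that $w$ is adjacent to $c$. Now $(K\setminus\{v\})\cup\{c\}$ contradicts the choice of $K$. Thus $K\cup\{w\}$ is a clique, and the claim follows.

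By the claim and connectivity, every single vertex is extendable. By the claim and induction, every clique of size at most $s$ is extendable, and hence critical. ∎

**Proof of Theorem 1(b), assuming 1(a).** Suppose every clique of size $s$ is critical. Let $G_0$ be a component with $\chi(G_0)=\chi(G)$. Every critical clique of $G$ lies in $G_0$ and is critical there. By Lemma 2.3, every clique of $G_0$ of size at most $3$ is critical in $G_0$. This contradicts 1(a). ∎

**Proof of Theorem 2, assuming Theorem 1.** Assume $s\le t$. Passing to a component of maximum chromatic number, we may assume that $G$ is connected. Since $G$ is not complete, (R1) lets us assume $\alpha(G)\ge3$. By (R3),
$$2\omega(G)\ge s+t-1\ge2s-1,$$
so $\omega(G)\ge s$. Theorem 1(b) gives a clique $K$ of size $s$ with $\chi(G-K)\ge\chi(G)-s+1=t$. Then $(K,V(G)\setminus K)$ is the required partition. ∎

## 3. The structure of a counterexample

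For the rest of the paper, suppose that Theorem 1(a) fails for $G$. Thus:

> $G$ is claw-free, $k=\chi(G)>\omega(G)$, and every clique of size at most $3$ is critical.

We record three consequences.

- $G$ is vertex-critical, and hence connected.
- Deleting any edge $xy$, while keeping its ends, leaves a $(k-1)$-colourable graph. To see this, merge the classes $\{x\}$ and $\{y\}$ of an $\{x,y\}$-colouring.
- $G$ is not $(2,k-1)$-splittable, since every edge is a critical clique. As $k\ge3$, (R1) shows that $G$ is not quasi-line and $\alpha(G)\ge3$.

Let $H$ be the complement of $G$, and write $M(c)=V(G)\setminus N[c]$. In this section, adjacency refers to $G$ unless $H$ is specified.

A *net* is an induced subgraph consisting of a triangle $\{x_1,x_2,x_3\}$ and a disjoint stable set $\{y_1,y_2,y_3\}$, where $x_i$ is adjacent to $y_j$ exactly when $i=j$.

**Lemma 3.1.** *$G$ contains no net.*

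*Proof.* Given a net, Lemma 2.1 provides nonadjacent $p,q\in N(\{x_1,x_2,x_3\})$. Since there is no claw centred at $x_i$, each $y_i$ is adjacent to $p$ or $q$. We may therefore assume that $p$ is adjacent to $y_1$ and $y_2$. Then $y_1,y_2,x_3$ are pairwise nonadjacent neighbours of $p$, a contradiction. ∎

**Lemma 3.2.** *Let $w\in N(c)$. Then $H[M(c)]$ has no induced path of odd length whose ends belong to $N(w)$ and whose internal vertices do not.*

*Proof.* Let $p_1p_2\cdots p_m$ be such a path, so $m$ is even.

- If $m=2$, then $c,p_1,p_2$ are the leaves of a claw centred at $w$.
- If $m=4$, then the triangle $w,p_1,p_4$ forms a net with the respective pendant vertices $c,p_3,p_2$.
- If $m\ge6$, then $w,p_3,p_4$ are the leaves of a claw centred at $p_1$. ∎

**Lemma 3.3.** *For every vertex $c$, the graph $H[M(c)]$ has no induced odd cycle of length at least $5$.*

*Proof.* Suppose $C=p_1\cdots p_\ell$ is such a cycle. Since $G$ is connected, we may choose $c$ at distance exactly two from $V(C)$ in $G$. Let $w\in N(c)$ have a neighbour in $C$.

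If $w$ has only one neighbour in $C$, say $p_1$, then $w,p_3,p_4$ give a claw centred at $p_1$. Otherwise, the neighbours of $w$ divide $C$ into at least two paths. One has odd length, necessarily at most $\ell-2$, so it is induced in $H$. This contradicts Lemma 3.2. ∎

The first half of the next proof is in the style of Ben Rebea's lemma; compare [6].

**Lemma 3.4.** *We have $\alpha(G)=3$. Consequently, $H[M(c)]$ is bipartite for every $c$.*

*Proof.* Since $G$ is not quasi-line, $H[N(v)]$ is not bipartite for some vertex $v$. It is triangle-free, so it has an induced odd cycle $C=p_1\cdots p_\ell$ with $\ell\ge5$.

Suppose $I$ is a stable set of size four. At most two of its vertices lie in $N[v]$, so $|I\cap M(v)|\ge2$. For $u\in I\cap M(v)$, put $P_u=N(u)\cap V(C)$. These sets are nonempty by Lemma 3.3. They are pairwise disjoint, since a vertex in $P_u\cap P_{u'}$ would centre a claw with leaves $u,u',v$.

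Some $P_u$ therefore has fewer than $\ell/2$ vertices, and so misses two consecutive vertices of $C$, say $p_1,p_2$. No vertex is adjacent to all of $u,p_1,p_2$, so $P_u\subseteq\{p_3,p_\ell\}$. By symmetry, assume $p_3\in P_u$. If $\ell\ge7$, then $u,p_5,p_6$ give a claw centred at $p_3$. Hence $\ell=5$, and $V(C)$ also induces a $5$-cycle in $G$.

By claw-freeness, every $P_u$ contains both ends of an edge of this cycle of $G$. Hence $I=\{u,u',y,y'\}$ with $u,u'\in M(v)$ and $y,y'\in N(v)$. Label the cycle in $G$ as $q_1\cdots q_5$ so that $q_1,q_2\in P_u$ and $q_3,q_4\in P_{u'}$.

None of $q_1,\dots,q_4$ belongs to $I$, and by claw-freeness each is nonadjacent to $y$ or to $y'$. The non-neighbours of $y$ in $N(v)\setminus\{y\}$ are pairwise adjacent, and likewise for $y'$. The only way to cover the induced path $q_1q_2q_3q_4$ by two cliques is with $\{q_1,q_2\}$ and $\{q_3,q_4\}$. So one of $y,y'$, say $y$, is adjacent to $q_2$ and not to $q_3$. Then $u,y,q_3$ give a claw centred at $q_2$, a contradiction.

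Thus $\alpha(G)=3$. Each $H[M(c)]$ is therefore triangle-free, and so is bipartite by Lemma 3.3. ∎

The last step of the next proof is the standard recolouring of a homogeneous pair of cliques; see [2] and [3, 3.3].

**Lemma 3.5.** *No component of $H[M(c)]$ contains an induced matching with two edges.*

*Proof.* Let $F$ be a component, with bipartition $(A^*,B^*)$. A *square* is a quadruple $(a,a';b,b')$ with $a,a'\in A^*$ and $b,b'\in B^*$ such that
$$ab,\ a'b'\in E(H),\qquad ab',\ a'b\in E(G).$$
Suppose a square exists. Note that $A^*$ and $B^*$ are cliques of $G$.

No $w\in N(c)$ has neighbours in both $A^*$ and $B^*$. Otherwise, a shortest path in $F$ from $N(w)\cap A^*$ to $N(w)\cap B^*$ would contradict Lemma 3.2. This gives:

**(1)** For every square $(a,a';b,b')$, each $w\in N(c)$ is adjacent to both or neither of $a,a'$, and to both or neither of $b,b'$.

Indeed, if $w$ is adjacent to $a$ but not to $a'$, then it is nonadjacent to $b'$, and $w,a',b'$ give a claw centred at $a$. The other cases are symmetric.

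For $A\subseteq A^*$ and $B\subseteq B^*$, call $(A,B)$ *linked* if:

- $A\cup B$ contains a square; and
- whenever $A$ or $B$ is partitioned into two nonempty parts, some square in $A\cup B$ meets both parts.

A single square gives a linked pair. Choose a linked pair with $A\cup B$ maximal.

**(2)** Every vertex outside $A\cup B$ is adjacent to all or none of $A$, and to all or none of $B$.

By symmetry, suppose $v\notin A\cup B$ has both a neighbour and a non-neighbour in $B$. Then there is a square $(a,a';b,b')$ in $A\cup B$ with $v$ adjacent to $b'$ and not to $b$. Clearly $v\ne c$, and $v\notin N(c)$ by (1). So $v\in M(c)$, and $vb\in E(H)$ gives $v\in A^*$. Now $(v,a';b,b')$ is a square, so $(A\cup\{v\},B)$ is linked. This contradicts maximality and proves (2).

Let $Q$ be a maximum clique of $G[A\cup B]$, and take a square $(a,a';b,b')$ in $A\cup B$. At least one of the edges $ab',a'b$ is not contained in $Q$. Delete that edge and take a $(k-1)$-colouring of the resulting graph.

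Let $X$ and $Y$ be the sets of colours used on $A$ and $B$. Since $A$, $B$ and $Q$ are still cliques,
$$|X|=|A|,\qquad |Y|=|B|,\qquad |X\cap Y|\le|A|+|B|-|Q|.$$
By König's theorem, the bipartite graph $H[A\cup B]$ has a matching of size $|A|+|B|-|Q|$. Assign the colours of $X\cap Y$ to distinct edges of this matching, and give both ends of each such edge its colour. Colour the rest of $A$ bijectively with $X\setminus Y$, and the rest of $B$ bijectively with $Y\setminus X$.

This properly colours $G[A\cup B]$, and it preserves the colour sets on $A$ and on $B$. By (2), we obtain a proper $(k-1)$-colouring of $G$, a contradiction. ∎

The counting in the next lemma extends that of [3, 3.8].

**Lemma 3.6.** *For every $c$, the graph $G[M(c)]$ has no induced path on four vertices.*

*Proof.* Suppose $a,x,y,b$ is such a path, in order. Then $x,b,a,y$ is an induced path in $H$.

Suppose $w\in N(\{x,y\})$ is adjacent to $c$. Lemma 3.2, applied to the edges $xb$ and $ay$ of $H$, shows that $w$ is adjacent to neither $a$ nor $b$. The path $x,b,a,y$ then contradicts the same lemma. Hence $N(\{x,y\})\subseteq M(c)$.

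By Lemma 2.1, $H[N(\{x,y\})]$ has a component $F$ containing an edge. By Lemmas 3.4 and 3.5, $F$ is bipartite and has no induced matching with two edges. Let $(A,B)$ be its bipartition, with $|A|\le|B|$. The neighbourhoods in $F$ of the vertices of $A$ are linearly ordered by inclusion, and their union is $B$. So some $z\in A$ is adjacent in $H$ to all of $B$.

Take a $K$-colouring for the triangle $K=\{x,y,z\}$. Since $B$ is a clique of $G$, its vertices lie in distinct classes. By Lemma 2.1, the class of each $b'\in B$ contains a vertex of $N(K)$. This vertex is not $b'$, because $b'$ is nonadjacent to $z$. It is therefore an $H$-neighbour of $b'$ in $N(\{x,y\})\setminus\{z\}$, and so lies in $A\setminus\{z\}$. Thus $|B|\le|A|-1$, a contradiction. ∎

Call $u,v$ *twins* if $N[u]=N[v]$. This is an equivalence relation, and distinct twins are adjacent.

**Lemma 3.7.** *If $\{a,b,c\}$ and $\{v,b,c\}$ are stable triples, then $a$ and $v$ are twins.*

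*Proof.* Assume $a\ne v$. They are adjacent because $\alpha(G)=3$. If they are not twins, then by symmetry there is a vertex $y\in N[v]\setminus N[a]$. Since $\alpha(G)=3$, we may assume that $y$ is adjacent to $b$. By claw-freeness, $y$ is nonadjacent to $c$. Then $a,v,y,b$ is an induced path in $G[M(c)]$, contrary to Lemma 3.6. ∎

Choose one representative from each twin class, and let $\Gamma$ be the subgraph of **the complement $H$** induced on these representatives. Since $\alpha(G)=3$, the graph $\Gamma$ contains a triangle. Moreover:

**(P)** For every triangle $T$ of $\Gamma$, every vertex of $\Gamma-T$ has exactly one $\Gamma$-neighbour in $T$.

There is at least one such neighbour by claw-freeness, and at most one by Lemma 3.7. In the terminology of Chudnovsky and Seymour, $\Gamma$ is *prismatic*. By (P), distinct triangles of $\Gamma$ share at most one vertex, and the edges between two disjoint triangles form a perfect matching.

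## 4. Proof of Theorem 1(a)

The augmenting-path argument in the next lemma follows [3, 5.5].

**Lemma 4.1.** *$\Gamma$ has two disjoint triangles.*

*Proof.* Suppose not. We first show that some vertex $u$ lies in every triangle. This is clear if there is only one triangle. Otherwise, let $T_1\cap T_2=\{u\}$ for distinct triangles $T_1,T_2$. A triangle avoiding $u$ would contain vertices $p\in T_1\setminus\{u\}$ and $q\in T_2\setminus\{u\}$. Then $q$ would have two $\Gamma$-neighbours in $T_1$, contrary to (P).

Thus every stable triple of $G$ contains a twin of $u$, possibly $u$ itself. For the rest of this proof, adjacency refers to $G$.

*Case 1: $u$ has no other twin.* Then $\alpha(G-u)\le2$. Deleting $u$ and one of its neighbours leaves a $(k-2)$-colourable graph, so $|V(G)|\le2+2(k-2)=2k-2$. However, $H$ is connected, because every vertex outside a stable triple has an $H$-neighbour in it. This contradicts (R2).

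*Case 2: $u$ has a twin $u'\ne u$.* Put $J=N[u]=N[\{u,u'\}]$, and let $\{u,p,q\}$ be a stable triple.

The twins of $u$ are isolated in $H[J]$. Every other vertex of $J$ is nonadjacent to $p$ or $q$. Among these other vertices, those nonadjacent to $p$ are pairwise adjacent, since every stable triple contains a twin of $u$. The same holds for $q$. Hence $H[J]$ is bipartite.

Take a $\{u,u'\}$-colouring. Every class meets $J$ in one or two vertices. A class with two vertices in $J$ contains no twin of $u$, so it has no third vertex. These classes form a matching $\mathcal M$ of $H[J]$, with
$$|J|-|\mathcal M|=k>\omega(G[J]).$$
By König's theorem, $\mathcal M$ is not maximum. Augmenting along a path gives a matching $\mathcal M'$ covering the vertices of $\mathcal M$ and exactly two further vertices $z,z'$. Neither of these is $u$ or $u'$.

Let $S,S'$ be the classes of $z,z'$. Then $S\cap J=\{z\}$ and $S'\cap J=\{z'\}$. Replace $S,S',\{u\},\{u'\}$ and the classes in $\mathcal M$ by
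$$(S\setminus\{z\})\cup\{u\},\qquad (S'\setminus\{z'\})\cup\{u'\},$$
and the pairs in $\mathcal M'$. This replaces $|\mathcal M|+4$ classes by $|\mathcal M|+3$ stable sets with the same union, a contradiction. ∎

**From now on, adjacency and triangles refer to $\Gamma$.** For a nonempty independent set $K$ of $\Gamma$, let $U[K]$ be the set of vertices of $\Gamma$ with no neighbour in $K$. Thus $K\subseteq U[K]$. Put $U(K)=U[K]\setminus K$. In $G$, the set $K$ is a clique, and $N[K]$ consists of the vertices whose representatives lie in $U[K]$.

**Lemma 4.2.** *Let $K,K'$ be nonempty independent sets of $\Gamma$, each of size at most three, with $K'\not\subseteq U[K]$ and $U(K)\cap U[K']=\varnothing$. Then there is a triangle $\{c,c',r\}$ such that $c,c'\in U(K)$, $r\in U[K']$, and $r$ is adjacent to every vertex of $K$.*

*Proof.* Apply Lemma 2.2 and pass to representatives. We obtain a clique of $\Gamma$ containing distinct vertices $c,c'\in U[K]$ and a vertex $r\in U[K']$. Vertices of $K$ have no neighbours in $U[K]$, so $c,c'\in U(K)$. By hypothesis, $r\ne c,c'$, so these three vertices form a triangle. Also $r\notin K$, since $r$ is adjacent to $c$. By (P), every vertex of $K$ has a neighbour in this triangle, and that neighbour must be $r$. ∎

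A *prism* is a pair of disjoint labelled triangles $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$, with $a_i$ adjacent to $b_i$ for each $i$. Given a prism, let $V_{ij}$ be the set of vertices outside $A\cup B$ adjacent to $a_i$ and $b_j$. By (P), these nine sets partition $V(\Gamma)\setminus(A\cup B)$, and
$$\begin{aligned}
U(\{a_1,b_2\})&=V_{21}\cup V_{23}\cup V_{31}\cup V_{33},\\
U(\{a_2,b_1\})&=V_{12}\cup V_{13}\cup V_{32}\cup V_{33}.
\end{aligned}\tag{3}$$

**Lemma 4.3.** *No edge joining two disjoint triangles lies in a triangle.*

*Proof.* Otherwise, there is a prism with a vertex $w\in V_{33}$. Since an edge lies in at most one triangle, $V_{33}=\{w\}$. Consider the independent sets
$$K=\{a_1,b_2,w\},\qquad K'=\{a_2,b_1,w\}.$$
By (3),
$$U(K)\subseteq V_{21}\cup V_{23}\cup V_{31},\qquad U[K']\subseteq K'\cup V_{12}\cup V_{13}\cup V_{32}.$$
These sets are disjoint, and $a_2\notin U[K]$. Lemma 4.2 gives a vertex $r\in U[K']$ adjacent to every vertex of $K$, and in particular to $w$. This is impossible, because $w\in K'$. ∎

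Call a vertex *shared* if it lies in more than one triangle.

**Lemma 4.4.** *Every triangle contains at most one shared vertex.*

*Proof.* Suppose distinct vertices $u,u'$ of a triangle $T$ lie in triangles $A\ne T$ and $B\ne T$, respectively. Then $A\cap T=\{u\}$ and $B\cap T=\{u'\}$. A common vertex of $A$ and $B$ would lie outside $T$ and have two neighbours in it. So $A$ and $B$ are disjoint, and the edge $uu'$ contradicts Lemma 4.3. ∎

**Lemma 4.5.** *There is a prism for which no triangle meets all three of $V_{12},V_{23},V_{31}$.*

*Proof.* Prisms exist by Lemma 4.1. Choose one, $(A,B)$, with $|U[\{a_1,b_2\}]|$ minimum. Suppose $C=\{r,c,c'\}$ is a triangle with $r\in V_{12}$, $c\in V_{23}$ and $c'\in V_{31}$. Then $(A,C)$ is a prism, with $r,c,c'$ in the roles of $b_1,b_2,b_3$. We claim that
$$U[\{a_1,c\}]\subseteq U[\{a_1,b_2\}].$$

Otherwise, some $v\in U[\{a_1,c\}]$ is adjacent to $b_2$. The neighbours of $b_2$ in $A\cup B\cup C$ are $a_2,b_1,b_3,r$, and each of them is adjacent to $a_1$ or $c$. Hence $v\notin A\cup B\cup C$.

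By Lemma 4.3, applied to the edges $b_2a_2$ and $b_2r$, the vertex $v$ is adjacent to neither $a_2$ nor $r$. By (P), it is therefore adjacent to both $a_3$ and $c'$. This contradicts Lemma 4.3 for the edge $a_3c'$, and proves the claim.

The inclusion is strict, since $c'$ belongs only to its right-hand side. This contradicts the choice of the prism. ∎

**Completion of the proof.** Take a prism as in Lemma 4.5. Its stated property is preserved when the indices of both triangles are shifted cyclically by the same amount.

By Lemma 4.4, $A\cup B$ contains at most two shared vertices. So one of the three disjoint pairs
$$\{a_2,b_1\},\qquad\{a_3,b_2\},\qquad\{a_1,b_3\}$$
contains none. After a cyclic shift, assume that neither $a_2$ nor $b_1$ is shared.

Put $K=\{a_1,b_2\}$ and $K'=\{a_2,b_1\}$. Lemma 4.3 gives $V_{33}=\varnothing$, so by (3) the hypotheses of Lemma 4.2 hold. We obtain a triangle $C=\{c,c',r\}$ with
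$$c,c'\in V_{21}\cup V_{23}\cup V_{31},$$
where $r\in U[K']$ is adjacent to $a_1$ and $b_2$.

Since $a_2$ and $b_1$ are not shared, $r$ is neither of them, so $r\in V_{12}$. By (P), $a_3$ has a neighbour in $C$, which must lie in $V_{31}$. Likewise, $b_3$ has a neighbour in $C$, which must lie in $V_{23}$. Thus $C$ meets all three of $V_{12},V_{23},V_{31}$, contrary to the choice of the prism.

This proves Theorem 1(a). Theorems 1(b) and 2 follow by Section 2. ∎
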